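\documentclass[11pt]{article}
\usepackage{latexsym, amssymb, amsmath}

\def \F {{\mathbb F}}
\def \Tr {{\rm Tr_n}}
\def \la {\langle}
\def \ra {\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\def\bproof{\noindent\textbf{Proof}: }
\def\eproof{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\Large \bf Weakly and Non-Weakly Regular Bent Functions\\[.3em] without Discriminants}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\c Ce\c smelio\u glu, McGuire and Meidl obtained the first infinite class of non-weakly regular bent functions by glueing $p$ quadratic near-bent binomials on $\F_{p^n}$. They showed that for even $n$ exactly $(p-1)^p/2^{p-1}$ choices of the coefficients give a weakly regular function, and that for odd $n$ all choices do. This article gives a short self-contained proof of both statements. No quadratic form is diagonalized, and no discriminant or Gauss sum is computed. Instead, the relevant character sums are compared by substitutions that come from the equation $u^2-dv^2=e$. The method also identifies the weakly regular choices explicitly.

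{\it Keywords:} Bent function, Near-bent function, Weakly regular, Non-weakly regular, Fourier transform, Sum of two squares.
\end{abstract}

\section{Introduction}

Throughout, $p$ is an odd prime, $\epsilon_p=e^{2\pi i/p}$, and $\eta$ is the quadratic character of $\F_p$. We regard $V=\F_{p^n}$ as a vector space over $\F_p$ with the inner product $\la a,x\ra=\Tr(ax)$, where $\Tr$ is the absolute trace. On $V\times\F_p$ we pair $(a,b)$ and $(x,y)$ by $\la a,x\ra+by$. An $\F_p$-valued function $f$ on an $m$-dimensional inner product space has the {\it Fourier transform}
\[ \widehat f(a)=\sum_x\epsilon_p^{f(x)-\la a,x\ra}. \]
It is {\it bent} if $|\widehat f|^2$ is constantly $p^m$, and {\it near-bent} if $|\widehat f|^2$ takes only the values $0$ and $p^{m+1}$. A bent function is {\it weakly regular} if the quotient of any two of its Fourier coefficients is a $p$-th root of unity (cf.\ \cite{ksw}).

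Extending a binary technique from \cite{cpt,lg}, \c Ce\c smelio\u glu, McGuire and Meidl \cite{cmm} constructed bent functions on $V\times\F_p$ of the form
\[ F(x,y)=c_y\Tr\left(x^{p^{r_y}+1}\pm x^{p^{t_y}+1}\right)+\Tr(b_yx),\qquad c_0,\ldots,c_{p-1}\in\F_p^*. \]
The conditions on $b_y$ and on $r_y,t_y$ are recalled in Sections \ref{sec2} and \ref{sec3}. Their main result decides how often $F$ is weakly regular. For even $n$ this happens for exactly $(p-1)^p/2^{p-1}$ tuples $(c_0,\ldots,c_{p-1})$ \cite[Theorem 7]{cmm}, and for odd $n$ it always happens \cite[Theorem 8]{cmm}.

The proof in \cite{cmm} expresses the Fourier coefficients of a quadratic function through its discriminant. It uses diagonalization, the formulas for the number of points on a quadric, and the value of the quadratic Gauss sum. For odd $n$ it also needs a self-dual normal basis and a computation with eigenvalues of circulant matrices. Known results shorten this route. The point counts can be avoided by factoring the sum for a diagonal form into Gauss sums, as in \cite[Lemma 2.1]{dh}; see also \cite{cm}, where the construction is extended to plateaued functions. For odd $n$ the discriminants can be compared by means of \cite[Theorem 4.3]{dh} or \cite[Proposition 5.1]{bf}. All of these variants first evaluate the sums in terms of discriminants, and then compare the discriminants.

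Weak regularity only concerns quotients of Fourier coefficients, and in this article we omit the evaluation altogether. The sums are compared directly, using the fact that in a finite field of odd order $q$ the equation
\begin{equation}\label{conic}
u^2-dv^2=e,\qquad d\neq0,
\end{equation}
always has a solution $(u,v)$. (Both $u^2$ and $e+dv^2$ take $(q+1)/2$ values, so they share one.) For even $n$, a solution of (\ref{conic}) shows that the square of the sum does not depend on the coefficient $c_y$, and the irrationality of $\sqrt p$ forces a change of sign. For odd $n$, a solution of (\ref{conic}) transforms every binomial into the single function $\Tr(x^2)$ on a fixed hyperplane.

Both substitutions have classical origins. The first is the two-square identity, as used in the theory of multiplicative forms \cite[Chapter X]{lam}. The second solves a norm equation in the algebra generated by the Frobenius map. Such equations occur in constructions of self-dual normal bases \cite{apv,pi}, and the underlying passage from isometries to Hermitian forms can be found in \cite{mi}. Our contribution is the observation that these two substitutions replace the whole evaluation.

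Sections \ref{sec2} and \ref{sec3} present the construction of \cite{cmm} in a basis-free form, with complete proofs. In Section \ref{sec4} we prove the two halves of the main result as Theorems \ref{even} and \ref{odd}. We then add an explicit description of the weakly regular tuples, which in \cite{cmm} are characterized by discriminants that are left uncomputed for even $n$.

\section{Bent functions from quadratic near-bent functions}
\label{sec2}

By a {\it quadratic function} we mean a function $g(x)=\la x,Mx\ra$, where $M$ is a self-adjoint $\F_p$-linear operator on $V$. Every function $\Tr(\sum_i a_ix^{p^i+1})$ is of this form: it equals $\la x,Lx\ra$ for a linear map $L$, and we can average $L$ with its adjoint. We call $\ker M$ the {\it kernel} of $g$, and we put
\[ S(g)=\sum_{x\in V}\epsilon_p^{g(x)}. \]
The first lemma is standard (cf.\ \cite[Corollary 3.2]{dh}).

\begin{lemma}\label{near}
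Let $g$ be a quadratic function with one-dimensional kernel $\F_p\beta$. Then $|S(g)|^2=p^{n+1}$. The coefficient $\widehat g(a)$ is zero if $\la a,\beta\ra\ne0$, and it is $S(g)$ times a $p$-th root of unity if $\la a,\beta\ra=0$. In particular $g$ is near-bent.
\end{lemma}

\bproof
Since $g(x)-g(x')=\la x+x',M(x-x')\ra$, we have
\begin{equation}\label{abs}
|S(g)|^2=\sum_{u,v\in V}\epsilon_p^{\la u,Mv\ra}=p^n\,|\ker M|.
\end{equation}
The substitution $x\mapsto x+\beta$ gives $\widehat g(a)=\epsilon_p^{-\la a,\beta\ra}\widehat g(a)$, so $\widehat g(a)=0$ if $\la a,\beta\ra\neq0$. Otherwise $a$ lies in $(\ker M)^\perp$, which is the image of $M$. Writing $a=2Mv$ we get $g(x)-\la a,x\ra=g(x-v)-g(v)$, and hence $\widehat g(a)=\epsilon_p^{-g(v)}S(g)$.
\eproof

\begin{lemma}\label{glue}
Let $g_0,\ldots,g_{p-1}$ be quadratic functions with the same one-dimensional kernel $\F_p\beta$, and let $b_0,\ldots,b_{p-1}\in V$ be such that the values $\la b_k,\beta\ra$ are distinct. Then
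\begin{equation}\label{F}
F(x,y)=g_y(x)+\la b_y,x\ra
\end{equation}
is bent on $V\times\F_p$. It is weakly regular if and only if every quotient $S(g_k)/S(g_0)$ is a $p$-th root of unity.
\end{lemma}

\bproof
We have $\widehat F(a,b)=\sum_{k\in\F_p}\epsilon_p^{-bk}\,\widehat{g_k}(a-b_k)$. By Lemma \ref{near} the only nonzero term is the one with $\la b_k,\beta\ra=\la a,\beta\ra$. This term is $S(g_k)$ times a $p$-th root of unity, and it has absolute value $p^{(n+1)/2}$. Every $k$ occurs, for instance for $a=b_k$.
\eproof

\begin{remark}
With $f_k(x)=g_k(x)+\la b_k,x\ra$, the function $(\ref{F})$ appears in \cite{cmm} as the interpolation polynomial
\[ (p-1)\sum_{k=0}^{p-1}\frac{y(y-1)\cdots(y-(p-1))}{y-k}f_k(x), \]
which equals $f_y(x)$ by Wilson's theorem. The condition imposed there is $g_k(\beta)+\la b_k,\beta\ra=g_0(\beta)+k$. As $g_k(\beta)=0$, it says that $\la b_k,\beta\ra=k$, so Lemma \ref{glue} applies.
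\end{remark}

\section{The near-bent binomials}
\label{sec3}

For $c\in\F_p^*$ and $\delta\in\{1,-1\}$ we consider
\begin{equation}\label{bino}
g(x)=c\,\Tr\left(x^{p^r+1}-\delta x^{p^t+1}\right)
\end{equation}
under the conditions
\begin{equation}\label{cond}
\gcd(n,p)=\gcd(n,r+t)=\gcd(n,r-t)=1,\qquad n\mbox{ even if }\delta=-1.
\end{equation}
These are exactly the two classes of \cite[Theorem 4]{cmm}. For $\delta=-1$ the requirement there is that $\gcd(n,2(r\pm t))=2$ with $r-t$ odd, which is another way of saying that $n$ is even and prime to $r\pm t$.

Let $\sigma(x)=x^p$. This map preserves the inner product, so its adjoint is $\sigma^{-1}$. The operator belonging to (\ref{bino}) is therefore
\[ M=\frac c2\left(\sigma^r+\sigma^{-r}-\delta\sigma^t-\delta\sigma^{-t}\right)
   =\frac c2\,\sigma^{-r}(\sigma^{r+t}-\delta)(\sigma^{r-t}-\delta), \]
where the factorization is taken from \cite{cmm}. Put $\beta=1$ if $\delta=1$. If $\delta=-1$, let $\beta\in\F_{p^2}\subseteq V$ be a square root of a nonsquare of $\F_p$. In both cases $\sigma\beta=\delta\beta$ and $\la\beta,\beta\ra=n\beta^2\ne0$. Hence the hyperplane $H=\beta^\perp$ is $\sigma$-invariant, and $V=\F_p\beta\oplus H$.

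\begin{lemma}\label{kernel}
If $(\ref{cond})$ holds, then $M\beta=0$ and $M$ maps $H$ bijectively onto itself. Thus the binomial $(\ref{bino})$ has kernel $\F_p\beta$.
\end{lemma}

\bproof
Let $m=r\pm t$. Since $m$ is odd when $\delta=-1$, the kernel of $\sigma^m-\delta$ is the fixed space of $(\delta\sigma)^m$. As $(\delta\sigma)^n=1$ and $\gcd(m,n)=1$, this is the fixed space of $\delta\sigma$, namely $\F_p\beta$. So both factors $\sigma^{r\pm t}-\delta$ annihilate $\beta$ and are bijective on $H$.
\eproof

The kernels for $\delta=1$ and $\delta=-1$ are different. The requirement of a common kernel, here and in \cite{cmm}, thus means that the $p$ binomials have the same $\delta$.

\section{Deciding weak regularity}
\label{sec4}

By Lemma \ref{glue} it remains to compare the numbers $S(g_k)$.

\subsection{Non-weakly regular bent functions for even $n$}

\begin{lemma}\label{flip}
Let $n$ be even, and let $g$ be a quadratic function with one-dimensional kernel. Then $S(cg)=\eta(c)S(g)$ for all $c\in\F_p^*$, and $S(g)^2=\eta(-1)p^{n+1}$.
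\end{lemma}

\bproof
By (\ref{conic}) we can write $c=u^2+v^2$ with $u,v\in\F_p$. Then
\[ g(ux+vx')+g(vx-ux')=cg(x)+cg(x'), \]
and $(x,x')\mapsto(ux+vx',vx-ux')$ permutes $V\times V$, because its square is multiplication by $c$. Hence $S(cg)^2=S(g)^2$, that is, $S(cg)=\pm S(g)$.

Rescaling $x$ by elements of $\F_p^*$ shows that $S(cg)$ depends only on $\eta(c)$. If the sign were $+$ for the nonsquares, then
\[ (p-1)S(g)=\sum_{x\in V}\sum_{c\in\F_p^*}\epsilon_p^{cg(x)} \]
would be an integer, as each inner sum is $p-1$ or $-1$. But $|S(g)|=p^{n/2}\sqrt p$ is irrational. So $S(cg)=\eta(c)S(g)$, and finally $p^{n+1}=|S(g)|^2=S(g)S(-g)=\eta(-1)S(g)^2$.
\eproof

\begin{theorem}\label{even}
Let $n$ be even, and let $h_0,\ldots,h_{p-1}$ be quadratic functions with the same one-dimensional kernel. In particular one may take
\[ h_k(x)=\Tr\left(x^{p^{r_k}+1}-\delta x^{p^{t_k}+1}\right), \]
where each pair $(r_k,t_k)$ satisfies $(\ref{cond})$. Let $F$ be the bent function of Lemma \ref{glue} for $g_k=c_kh_k$. Then exactly $(p-1)^p/2^{p-1}$ tuples $(c_0,\ldots,c_{p-1})\in(\F_p^*)^p$ make $F$ weakly regular. The other $(2^{p-1}-1)(p-1)^p/2^{p-1}$ tuples make it non-weakly regular.
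\end{theorem}

\bproof
The binomials qualify by Lemma \ref{kernel}. By Lemma \ref{flip} the numbers $S(h_k)$ have the same square, so $S(h_k)=s_kS(h_0)$ with $s_k=\pm1$, and
\[ S(g_k)/S(g_0)=s_k\,\eta(c_k/c_0)=\pm1. \]
Since $-1$ is not a $p$-th root of unity, Lemma \ref{glue} shows that $F$ is weakly regular if and only if $\eta(c_k/c_0)=s_k$ for $1\le k\le p-1$. This leaves $p-1$ choices for $c_0$, and then $(p-1)/2$ choices for each of the other $p-1$ coefficients.
\eproof

\begin{remark}
Theorem \ref{even} also covers the extension, noted in \cite{cmm}, to arbitrary near-bent functions $g_k(x)+\la b_k,x\ra$ with $g_k$ quadratic whose Fourier transforms have disjoint supports. Indeed, by $(\ref{abs})$ each kernel is a line $\F_p\beta_k$, and by Lemma \ref{near} the supports are the hyperplanes $b_k+\beta_k^\perp$. Disjoint hyperplanes are parallel, so the hypotheses of Lemma \ref{glue} hold.
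\end{remark}

\subsection{Weakly regular bent functions for odd $n$}

We now solve (\ref{conic}) in a ring of operators. Put $D=\sigma-\sigma^{-1}$. Its adjoint is $-D$, and its kernel is the fixed field of $\sigma^2$.

\begin{lemma}\label{norm}
Let $g$ be a binomial $(\ref{bino})$ satisfying $(\ref{cond})$, and let $W$ be a $\sigma$-invariant subspace of $H$ on which $D$ is injective. Then
\[ \sum_{w\in W}\epsilon_p^{g(w)}=\sum_{w\in W}\epsilon_p^{\la w,w\ra}. \]
\end{lemma}

\bproof
We may assume $W\neq0$, and we restrict all operators to $W$. The $\F_p$-span $R$ of the operators $\sigma^i+\sigma^{-i}$, $i\ge0$, is a commutative ring of self-adjoint operators, and it contains $1$, $M$ and $D^2$. As $p\nmid n$, the polynomial $x^n-1$ is squarefree, so $\F_p[\sigma]$ has no nonzero nilpotent elements. Its subring $R$ is therefore a product of finite fields. Since $D^2$ is injective, it is not a zero divisor in $R$, and its component in each field is nonzero. Solving (\ref{conic}) in each field gives $X,Y\in R$ with
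\[ M=X^2-D^2Y^2=(X-DY)(X+DY). \]
The operator $U=X+DY$ permutes $W$, because $M$ is injective on $W$ by Lemma \ref{kernel}. Moreover $\la Uw,Uw\ra=\la w,(X-DY)Uw\ra=g(w)$, and the claim follows.
\eproof

\begin{theorem}\label{odd}
Let $n$ be odd, and for $0\le k\le p-1$ let
\[ g_k(x)=c_k\Tr\left(x^{p^{r_k}+1}-x^{p^{t_k}+1}\right), \]
where $c_k\in\F_p^*$ and $(r_k,t_k)$ satisfies $(\ref{cond})$. Then the bent function $F$ of Lemma \ref{glue} is weakly regular.
\end{theorem}

\bproof
As $n$ is odd, $\ker D=\F_p=\F_p\beta$, so Lemma \ref{norm} applies with $W=H$. Since $g_k$ is constant on the cosets of $\F_p\beta$, we obtain $S(g_k)=p\sum_{w\in H}\epsilon_p^{\la w,w\ra}$. This does not depend on $k$, and Lemma \ref{glue} gives the assertion.
\eproof

This completes the proof of Theorems 7 and 8 of \cite{cmm}.

\subsection{An explicit criterion, examples}

Lemma \ref{norm} also determines the signs $s_k$ in the proof of Theorem \ref{even} when the $h_k$ are binomials.

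\begin{corollary}\label{explicit}
Let $n$ be even, and let $g_k(x)=c_k\Tr(x^{p^{r_k}+1}-\delta x^{p^{t_k}+1})$, where $c_k\in\F_p^*$ and $(r_k,t_k)$ satisfies $(\ref{cond})$. The bent function $F$ of Lemma \ref{glue} is weakly regular if and only if $\eta\left((-\delta)^{r_k}c_k\right)$ is the same for all $k$.
\end{corollary}

\bproof
Choose $\alpha\in\F_{p^2}^*$ with $\sigma\alpha=-\delta\alpha$, so that $\alpha^2\in\F_p^*$ and $\ker D=\F_{p^2}=\F_p\alpha\oplus\F_p\beta$. We have $\la\alpha,\alpha\ra=n\alpha^2\neq0$, and $\la\alpha,\beta\ra=\la\sigma\alpha,\sigma\beta\ra=-\la\alpha,\beta\ra$ gives $\la\alpha,\beta\ra=0$. With $W=H\cap\alpha^\perp$, the decomposition $V=\F_p\beta\oplus\F_p\alpha\oplus W$ is thus orthogonal, and $\sigma$ and $M$ preserve each summand. For a binomial (\ref{bino}), Lemma \ref{norm} now yields
\[ S(g)=p\,T(g(\alpha))\sum_{w\in W}\epsilon_p^{\la w,w\ra},\qquad\mbox{where}\quad T(d)=\sum_{u\in\F_p}\epsilon_p^{du^2}. \]
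Since $r-t$ is odd,
\[ g(\alpha)=cn\alpha^2\left((-\delta)^r+(-\delta)^{t+1}\right)=2n\alpha^2(-\delta)^rc. \]
Furthermore $T(d)=\eta(d)T(1)$ for $d\ne0$. This is clear for a square $d$, and for a nonsquare $d$ the values $u^2$ and $du^2$ together cover $\F_p$ exactly twice. Hence $S(g)$ is $\eta((-\delta)^rc)$ times a number independent of $c,r,t$. That number is nonzero by Lemma \ref{near}, and Lemma \ref{glue} finishes the proof.
\eproof

\noindent{\it Example 1.} For $\delta=-1$ the exponents play no role, and $F$ is weakly regular exactly when the $c_k$ are all squares or all nonsquares. Examples 2--5 of \cite{cmm} have $p=3$, $n=8$ and $\delta=-1$. The coefficients are $(1,1,1)$ in Examples 2 and 4, which are therefore weakly regular. They are $(1,2,1)$ in Examples 3 and 5, which are not. This agrees with the spectra listed there.

\medskip
\noindent{\it Example 2.} Let $n$ be even, $\delta=1$ and $c_0=\cdots=c_{p-1}=1$. Then $F$ is non-weakly regular if and only if $p\equiv3\bmod 4$ and the $r_k$ do not all have the same parity.

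\begin{thebibliography}{99}

\bibitem{apv} F. Arnault, E. J. Pickett, S. Vinatier, Construction of self-dual normal bases and their complexity, arXiv:1007.4899.

\bibitem{bf} E. Bayer-Fluckiger, Isometries of quadratic spaces, arXiv:1305.4906.

\bibitem{cmm} A. \c Ce\c smelio\u glu, G. McGuire, W. Meidl, A construction of weakly and non-weakly regular bent functions, J. Combin. Theory Ser. A 119 (2012), 420--429. Theorem and example numbers refer to arXiv:1011.6242.

\bibitem{cm} A. \c Ce\c smelio\u glu, W. Meidl, A construction of bent functions from plateaued functions, Des. Codes Cryptogr. 66 (2013), 231--242.

\bibitem{cpt} P. Charpin, E. Pasalic, C. Tavernier, On bent and semi-bent quadratic Boolean functions, IEEE Trans. Inform. Theory 51 (2005), 4286--4298.

\bibitem{dh} S. Draper, X. Hou, Explicit evaluation of certain exponential sums of quadratic functions over $\F_{p^n}$, $p$ odd, arXiv:0708.3619.

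\bibitem{ksw} P. V. Kumar, R. A. Scholtz, L. R. Welch, Generalized bent functions and their properties, J. Combin. Theory Ser. A 40 (1985), 90--107.

\bibitem{lam} T. Y. Lam, Introduction to Quadratic Forms over Fields, Graduate Studies in Mathematics 67, Amer. Math. Soc., 2005.

\bibitem{lg} G. Leander, G. McGuire, Construction of bent functions from near-bent functions, J. Combin. Theory Ser. A 116 (2009), 960--970.

\bibitem{mi} J. Milnor, On isometries of inner product spaces, Invent. Math. 8 (1969), 83--97.

\bibitem{pi} E. J. Pickett, Construction of self-dual integral normal bases in abelian extensions of finite and local fields, arXiv:1007.0326.

\end{thebibliography}

\end{document}
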